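\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\dy}[2]{{{\cal D}Y_{#1}^{#2}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\Large\textbf{On the shifted cocycle condition\\[2mm]
for deformed double Yangians}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the universal twist from the centrally extended
double Yangian of $sl(2)$ to its deformation is a shifted cocycle. It rests on
one exact identity for the truncated twist, from which $\cR_{13}$ has
cancelled.
\end{abstract}

\section{Introduction}

Ordered products of universal $R$-matrices provide the twists that turn quantum
groups into dynamical and elliptic algebras \cite{ABRR,JKOS}. Arnaudon, Avan,
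Frappat, Ragoucy and Rossi \cite{AAFRR} found such a product for the centrally
extended double Yangian $\dy{}{}$ of $sl(2)$, with universal $R$-matrix $\cR$:
\begin{equation}
  \cF(r)=\cdots\cF_3(r)\,\cF_2(r)\,\cF_1(r),\qquad
  \cF_k(r)=\phi_1^{k}\,\cC^{-1}\phi_1^{-k},
  \label{twist}
\end{equation}
where
\begin{equation}
  \phi=\phi(r)=(-1)^{h_0/2}e^{(r+c)d},\quad \cC=\cK\cR,\quad
  \cK=e^{-\alpha c\otimes d-\gamma d\otimes c},\quad \alpha+\gamma=-1 .
  \label{data}
\end{equation}
Their theorem states that $\cF$ satisfies the shifted cocycle condition
\begin{equation}
  \cF^{(12)}(r)\,(\Delta\otimes\id)(\cF(r))
  =\cF^{(23)}(r+c^{(1)})\,(\id\otimes\Delta)(\cF(r)),
  \label{cocycle}
\end{equation}
and that $\cF_{21}\cR\cF_{12}^{-1}$ evaluates to the $R$-matrix of the deformed
double Yangian $\dy{r}{V6}$. This gives the quasi-Hopf structure of
$\dy{r}{V6}$ and, after changes of gauge, those of $\dy{r}{V8}$ and $\dy{r}{F}$.

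The difficulty lies in (\ref{cocycle}), and three methods are available for
products of this kind. That of \cite{JKOS}, to which \cite{AAFRR} refers, first
derives coproduct and exchange rules for the $\cF_k$, with shifts of $r$
depending on $k$. It then proves by induction a family of identities between
infinite products, and takes a further limit. That of \cite{ABRR} writes the
two coproducts of a truncated twist by means of powers of two commuting
operators, and exchanges these powers. This leaves two strings of conjugates of
$\cR_{13}$, which have to be estimated. That of \cite{ESS} uses such commuting
operators to define a pair of three-component linear equations, proves
uniqueness by triangularity, and checks that both sides solve both equations.

We borrow the commuting operators from \cite{ABRR}; they are of quantum
Knizhnik--Zamolodchikov type \cite{FR}. The new step is to take their quotient
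\emph{before} raising to a power. The factor $\cR_{13}$ then cancels, and what
remains is
\begin{equation}
  (\id\otimes\Delta)(\cF^{[N]})\;(\Delta\otimes\id)(\cF^{[N]})^{-1}
  =a_N\,b_1^{-1}\;a_{N-1}\,b_2^{-1}\cdots a_1\,b_N^{-1},
  \label{key}
\end{equation}
with the notation, kept throughout,
\[
  \cF^{[N]}=\cF_N(r)\cdots\cF_1(r),\qquad
  a_k=\cF_k^{(12)}(r),\qquad b_k=\cF_k^{(23)}(r+c^{(1)}).
\]
The right-hand side of (\ref{key}) interleaves the factors of
$\cF^{(23)}(r+c^{(1)})^{-1}$ with those of $\cF^{(12)}(r)$, so (\ref{cocycle})
can be read off. No induction, uniqueness statement or factor $\cF_k^{(13)}$ is
needed. The whole argument is in Sections \ref{s:finite} and \ref{s:cocycle}.

Identity (\ref{key}) is exact for all $r$, $c$ and $\alpha+\gamma=-1$. The
universal infinite product is treated formally, as it is in \cite{AAFRR}; the
precise meaning is given in Section \ref{s:cocycle}. Neither that paper nor
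this one constructs a completion in which it converges for $c\neq0$. In
evaluation representations it diverges logarithmically and must be regularised.
As a complement to \cite{AAFRR}, Section \ref{s:conv} deduces from (\ref{key})
that the regularisation preserves (\ref{cocycle}) for large $r$.

Section 2 fixes the algebras, Section 3 treats the twist in representation and
Section 4 its universal form. Sections 5 and 6 deal with the other two gauges.
The twists themselves are all those of \cite{AAFRR}, but everything we need
about them is verified here.

\section{The double Yangians $\dy{}{}$ and $\dy{r}{}$}

\subsection{The double Yangian $\dy{}{}$}

The Hopf algebra $\dy{}{}$ has generators $e_k,f_k,h_k$ ($k\in\mathbb Z$), a
central element $c$ and a derivation $d$. We use the following facts from
\cite{KT,Kh}. The elements $e_0,f_0,h_0,c,d$ are primitive, and $h_0,c,d$
commute. The universal $R$-matrix obeys
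\begin{equation}
  \cR\Delta(\cdot)=\Delta^{\rm op}(\cdot)\cR,\quad
  (\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\quad
  (\id\otimes\Delta)\cR=\cR_{13}\cR_{12},
  \label{qt}
\end{equation}
hence $(\epsilon\otimes\id)\cR=(\id\otimes\epsilon)\cR=1$ and
$\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}$.
Exponentials of generators are adjoined as in \cite{AAFRR}.

The evaluation representation $\pi_x$ sends $e_k,f_k,h_k,c$ to
$x^k\sigma^+,x^k\sigma^-,x^k\sigma^3,0$. The rapidity of \cite{AAFRR} is
$\beta=-i\pi x$, and the sign of $d$ is fixed by
$\pi_x\circ\Ad(e^{sd})=\pi_{x+s}$. Let $M(s,t)$ be the operator on
$\mathbb C^2\otimes\mathbb C^2$ which fixes $v_{++}$ and $v_{--}$, multiplies
$v_{+-}+v_{-+}$ by $s$, and multiplies $v_{+-}-v_{-+}$ by $t$. The image of
$\cR$ under $\pi_{x_1}\otimes\pi_{x_2}$, read as a meromorphic function of
$x=x_1-x_2$, is
\begin{equation}
  R(x)=\rho(x)\,M\Big(1,\frac{x-1}{x+1}\Big),\qquad
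  \rho(x)=\frac{\Gamma_1(x|2)\,\Gamma_1(x+2|2)}{\Gamma_1(x+1|2)^2}.
  \label{R}
\end{equation}
Here $\Gamma_1(x|\omega)=\omega^{x/\omega-1/2}\Gamma(x/\omega)/\sqrt{2\pi}$, and
$\Gamma_2$ below is Barnes' zeta-regularised double Gamma function \cite{Ba}.
In statements about functions we take $r>0$ and generic spectral parameters.

\subsection{The deformed double Yangians}

Each of them is given by a relation
\begin{equation}
  R_{12}(x_1-x_2,r)\,L_1(x_1)L_2(x_2)=L_2(x_2)L_1(x_1)\,R_{12}(x_1-x_2,r-c).
  \label{RLL}
\end{equation}
For $\dy{r}{V6}$ the matrix is $R_{V6}=\rho_r\,M(\lambda^+,\lambda^-)$, where
\begin{equation}
  \lambda^+(x)=\frac{\cos\frac{\pi(x-1)}{2r}}{\cos\frac{\pi(x+1)}{2r}},\qquad
  \lambda^-(x)=\frac{\sin\frac{\pi(x-1)}{2r}}{\sin\frac{\pi(x+1)}{2r}},
\end{equation}
and the usual ratio of double sines is written as
\begin{equation}
  \rho_r(x)=\frac{G(x)}{G(r-x)},\qquad
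  G(x)=\frac{\Gamma_2(x|r,2)\,\Gamma_2(x+2|r,2)}{\Gamma_2(x+1|r,2)^2}.
\end{equation}
For $\dy{r}{V8}$, the eight-vertex matrix $R_{V8}/\rho_r$ fixes $v_{++}+v_{--}$
and $v_{+-}+v_{-+}$. It has eigenvalue $\lambda^+$ on $v_{++}-v_{--}$ and
$\lambda^-$ on $v_{+-}-v_{-+}$. For $\dy{r}{F}$, the matrix $R_F$ is $R_{V6}$
with its upper and lower off-diagonal entries multiplied by $e^{-i\pi x/r}$ and
$e^{i\pi x/r}$ respectively.

\section{Twist from $\dy{}{}$ to $\dy{r}{V6}$ in representation}

\subsection{The matrix $F$}

Put $\mu(y)=\Gamma_1(y-1|2r)/\Gamma_1(y+1|2r)$. The shift and reflection
formulae for the Gamma functions give
\begin{equation}
  G(y)=\rho(y)G(y+r),\qquad \mu(y+2r)=\frac{y-1}{y+1}\,\mu(y),\qquad
  \frac{\mu(2r-y)}{\mu(y)}=\lambda^-(y).
  \label{gamma}
\end{equation}
Define
\begin{equation}
  F(x)=G(x+r)^{-1}\,M\big(\mu(x+r),\,\mu(x+2r)\big).
\end{equation}
The matrices $M$ multiply argument by argument and are invariant under the
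flip. Since $\lambda^-(x+r)=\lambda^+(x)$, we get
\begin{equation}
  F_{21}(-x)R(x)F_{12}(x)^{-1}
  =\frac{G(x)}{G(r-x)}\,
  M\Big(\frac{\mu(r-x)}{\mu(r+x)},\frac{\mu(2r-x)}{\mu(x)}\Big)=R_{V6}(x).
  \label{evaluated}
\end{equation}

\subsection{$F$ as a regularised product}

Conjugation by $(-1)^{h_0/2}$ in the first space acts as
$\tau:M(s,t)\mapsto M(t,s)$, so $\cF_k$ evaluates to
$F_k(x)=\tau^k(R(x+kr)^{-1})$. By (\ref{gamma}),
$F(x)=\tau(F(x+r))\,F_1(x)$, and therefore
\[
  F(x)=\tau^N(F(x+Nr))\;F_N(x)\cdots F_1(x).
\]
As $\mathrm{Re}\,y\to+\infty$, the Stirling formulae \cite{Ba} give
$G(y)\sim y^{-1/2r}$ and $\mu(y)\sim y^{-1/r}$, that is,
$F(y)\sim y^{\sigma^3\otimes\sigma^3/2r}$. Hence
\begin{equation}
  F(x_1-x_2)=\lim_{N\to\infty}(\pi_{x_1}\otimes\pi_{x_2})
  \big((Nr)^{H/r}\,\cF^{[N]}\big),\qquad H=\tfrac12\,h_0\otimes h_0 .
  \label{reg}
\end{equation}
Thus $F$ is the evaluation of (\ref{twist}), and the Gamma function
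regularisation of \cite{AAFRR} amounts to the counterterm $(Nr)^{H/r}$. A
counterterm of this type is used in \cite{GTL} for the commutative part of the
Yangian $R$-matrix.

\section{The universal twist to $\dy{r}{V6}$}

\subsection{The finite identity}\label{s:finite}

We prove (\ref{key}). The truncated product telescopes:
\begin{equation}
  \cF^{[N]}=\phi_1^{N}\,(\phi_1\cC)^{-N}.
  \label{power}
\end{equation}
As $h_0,c,d$ are primitive and $\alpha+\gamma=-1$, we have
\begin{equation}
  \Delta(\phi)=\phi_1\psi,\qquad
  \psi=\phi_2\,\cK_{12}\cK_{21}=\phi_2(r+c^{(1)})\,e^{c^{(2)}d^{(1)}} .
  \label{psi}
\end{equation}
Set $D_1=\phi_1\cK_{12}\cK_{13}$ and $D_2=\phi_2\cK_{21}\cK_{23}$. All the
$\phi_i$ and $\cK_{ij}$ commute with one another. By (\ref{qt}), the two
coproducts of $\phi_1\cC$ are
\[
  A=(\id\otimes\Delta)(\phi_1\cC)=D_1\cR_{13}\cR_{12},\qquad
  B=(\Delta\otimes\id)(\phi_1\cC)=D_1D_2\cR_{13}\cR_{23}.
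\]
Now $c$ is central, and $\cR_{ij}$ commutes with $h_0^{(i)}+h_0^{(j)}$ and with
$d^{(i)}+d^{(j)}$. So $\cR_{23}$ commutes with $D_1$, $\cR_{13}$ with $D_2$, and
$\cR_{12}$ with $D_1D_2=(\Delta\otimes\id)(\phi_1\cK)$. This gives
\[
  AB=D_1\cR_{13}D_1D_2\;\cR_{12}\cR_{13}\cR_{23},\qquad
  BA=D_1\cR_{13}D_1D_2\;\cR_{23}\cR_{13}\cR_{12},
\]
and $AB=BA$ by the Yang--Baxter equation. It also gives the cancellation
\[
  A^{-1}B=\cR_{12}^{-1}\cR_{13}^{-1}D_2\cR_{13}\cR_{23}
  =\cR_{12}^{-1}D_2\cR_{23}=\cC_{12}^{-1}\,\psi\,\cC_{23}.
\]
By (\ref{power}), the left-hand side of (\ref{key}) is therefore
\begin{align*}
  \phi_1^NA^{-N}B^N(\phi_1\psi)^{-N}
  &=\phi_1^N\,\big(\cC_{12}^{-1}\psi\,\cC_{23}\big)^N\,\psi^{-N}\phi_1^{-N}\\
  &=\prod_{1\le l\le N}^{\longrightarrow}
  \Ad(\phi_1^N\psi^{l-1})(\cC_{12}^{-1})\;\Ad(\phi_1^N\psi^{l})(\cC_{23}).
\end{align*}
The first conjugate is $a_{N+1-l}$, because $\phi_1\psi=\Delta(\phi)$ commutes
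with $\cC_{12}$. The second is $b_l^{-1}$ by (\ref{psi}), because $\phi_1$ and
$e^{c^{(2)}d^{(1)}}$ commute with $\cC_{23}$. This proves (\ref{key}).

\subsection{The shifted cocycle condition}\label{s:cocycle}

As a relation between formal products, (\ref{cocycle}) means that for every $n$
it holds once the factors of index $k>n$ are set equal to $1$. Precisely, one
takes the group generated by the factors of the four products, modulo the
normal subgroup generated by those of index $k>n$. The relation then holds in
any completion, with respect to a chain of ideals, in which the factors tend
to $1$. This is the notion of limit used in \cite{JKOS}.

Take $N=2n$ in (\ref{key}). In each pair $a_{N+1-l}\,b_l^{-1}$ exactly one index
exceeds $n$: that of $a$ if $l\le n$, and that of $b$ otherwise. Setting these
factors equal to $1$ leaves
\[
  (\id\otimes\Delta)(\cF^{[n]})\;(\Delta\otimes\id)(\cF^{[n]})^{-1}
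  \equiv b_1^{-1}\cdots b_n^{-1}\;a_n\cdots a_1 .
\]
This is (\ref{cocycle}), and the proof is complete.

The same lines prove the cocycle condition for the face type twistor of
\cite{JKOS}, whose factors tend to $1$ as power series. In the notation of that
paper, one takes $\cK=q^T$ and $\phi=q^{\sum_lh_lh^l+2(\lambda-\rho)}$, so that
$\psi=\phi_2(\lambda+h^{(1)})$.

\subsection{The quasi-Hopf structure}\label{s:qh}

We recall the standard algebraic consequences of (\ref{cocycle}) \cite{BBB},
which hold wherever that relation does. Each $\cF_k$ is invertible and is sent
to $1$ by $\epsilon\otimes\id$ and by $\id\otimes\epsilon$. By Drinfeld's
theorem \cite{Dr}, an element $\cF$ with these properties defines a
quasitriangular quasi-Hopf algebra with
\begin{gather*}
  \Delta^\cF=\cF\Delta(\cdot)\cF^{-1},\qquad
  \cR(r)=\cF_{21}\cR\,\cF_{12}^{-1},\\
  \Phi=\cF_{23}\,(\id\otimes\Delta)(\cF)\,
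  \big(\cF_{12}\,(\Delta\otimes\id)(\cF)\big)^{-1}.
\end{gather*}
By (\ref{cocycle}), $\Phi=\cF_{23}(r)\,\cF_{23}(r+c^{(1)})^{-1}$.

Let $X_{123}$ be the common value of the two sides of (\ref{cocycle}), and
$X_{ijk}$ the same element placed in the spaces $i,j,k$. Its two expressions,
together with (\ref{qt}), give
\[
  X_{jik}\cR_{ij}X_{ijk}^{-1}=\cR_{ij}(r),\qquad
  X_{ikj}\cR_{jk}X_{ijk}^{-1}=\cR_{jk}(r+c^{(i)}).
\]
Multiplying the Yang--Baxter equation by $X_{321}$ on the left and by
$X_{123}^{-1}$ on the right thus yields
\begin{equation}
  \cR_{12}(r+c^{(3)})\,\cR_{13}(r)\,\cR_{23}(r+c^{(1)})
  =\cR_{23}(r)\,\cR_{13}(r+c^{(2)})\,\cR_{12}(r).
  \label{sYBE}
\end{equation}
By (\ref{evaluated}) and (\ref{reg}), $\cR(r)$ evaluates to $R_{V6}$. Evaluating
the first two spaces in (\ref{sYBE}), and replacing $r$ by $r-c$, gives the
relation (\ref{RLL}) of $\dy{r}{V6}$.

\subsection{A complement: the regularised limit}\label{s:conv}

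This subsection is not used elsewhere. Let each of the three spaces carry a
finite tensor product of evaluation representations. We show that, for large
$r$, the limit (\ref{reg}) over even $N$ exists, is invertible, and satisfies
(\ref{cocycle}) as an identity of matrices.

The image of $\cR$ is a product of matrices (\ref{R}), and Section
\ref{s:finite} applies with $e^{sd}$ shifting the spectral parameters. If $P$ is
the flip, $R(y)=1+(P-\frac12)/y+O(y^{-2})$. Consequently
\begin{equation}
  \cF_k=1-\frac{H+(-1)^kW}{kr}+O(k^{-2}),\qquad
  \cF_{2j}\cF_{2j-1}=1-\frac{H}{jr}+O(j^{-2}),
  \label{asym}
\end{equation}
where $W=e_0\otimes f_0+f_0\otimes e_0$. This holds in each of the four
positions in which $\cF$ occurs in (\ref{cocycle}). Let $\omega$ bound
$\|H\|+\|W\|$ in all four, and assume that $\delta=\omega/r<1/4$. Then
$\|(Nr)^{\pm H/r}\|$ and $\prod_{k\le N}\max(1,\|\cF_k^{\pm1}\|)$ are
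$O(N^\delta)$. When $N$ increases by $2$, the matrix $(Nr)^{H/r}\cF^{[N]}$
changes by
\[
  (Nr)^{H/r}\big[(1+2/N)^{H/r}\cF_{N+2}\cF_{N+1}-1\big]\cF^{[N]}
  =O(N^{2\delta-2}).
\]
It therefore converges, and the same estimate applies to its inverse.

Now sort the right-hand side of (\ref{key}), with $N=2n$. Exchanging two
adjacent factors changes the product by $O(N^{2\delta})$ times the norm of their
commutator. The product consists of the blocks
$a_{2j}\,b_{2m-1}^{-1}\,a_{2j-1}\,b_{2m}^{-1}$ with $j+m=n+1$. First exchange
the middle factors of each block. The commutators are $O(1/(jm))$, with sum
$O(n^{-1}\log n)$.

Next move $b_{2m-1}^{-1}b_{2m}^{-1}$ to the left of $a_{2j}a_{2j-1}$ for all
$j,m\le n$ with $j+m>n$. Since $[H_{12},H_{23}]=0$, these commutators are
$O(j^{-2}m^{-1}+j^{-1}m^{-2})$ by (\ref{asym}). For $j\le m$ this is
$O(j^{-2}n^{-1})$, and at most $j$ values of $m$ occur for given $j$. The case
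$m\le j$ is symmetric, so the sum is again $O(n^{-1}\log n)$. Hence
\[
  (\id\otimes\Delta)(\cF^{[N]})\;(\Delta\otimes\id)(\cF^{[N]})^{-1}
  =\big(\cF^{[N]}_{23}\big)^{-1}\cF^{[N]}_{12}+O(N^{2\delta-1}\log N).
\]
Multiply on the left by $(Nr)^{(H_{12}+H_{13})/r}$, which commutes with
$\cF^{[N]}_{23}$, and on the right by $(Nr)^{-(H_{13}+H_{23})/r}$, which
commutes with $\cF^{[N]}_{12}$. In the main term on the right $H_{13}$ cancels,
so each of the four products acquires its own counterterm. The error becomes
$O(N^{4\delta-1}\log N)$ and tends to $0$, which gives (\ref{cocycle}).

\section{The twist to $\dy{r}{V8}$}

\subsection{In representation}

Let $V=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$.
The matrix $V\otimes V$ fixes $v_{+-}-v_{-+}$ and sends $v_{+-}+v_{-+}$ to
$v_{++}-v_{--}$. Being orthogonal, it also matches the remaining eigenspaces of
$R_{V6}$ and $R_{V8}$. Thus $R_{V8}=\Ad(V\otimes V)(R_{V6})$.

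\subsection{Universal form}

We have $V=\pi_x(g)$ for the group-like element
$g=\exp\big(\frac\pi4(e_0-f_0)\big)$. Conjugating (\ref{cocycle}) by
$g\otimes g\otimes g$ shows that
\[
  \cF'=\Ad(g\otimes g)(\cF)=g_1g_2\,\Delta^\cF(g^{-1})\,\cF
\]
is a shifted cocycle. Since $g\otimes g$ commutes with $\cR$, the twisted
$R$-matrix is $\Ad(g\otimes g)(\cR(r))$, which evaluates to $R_{V8}$.

\section{The twist to $\dy{r}{F}$}

\subsection{In representation}

With $V'(x)=\exp(-i\pi x\sigma^3/2r)$, the definition of $R_F$ reads
\[
  R_F(x_1-x_2)=\Ad\big(V'(x_1)\otimes V'(x_2)\big)\big(R_{V6}(x_1-x_2)\big).
\]

\subsection{Universal form}

We have $V'(x)=\pi_x(g'(r))$ for $g'(r)=\exp(-i\pi h_1/2r)$. Set
\[
  \cF''(r)=g'_1(r)\,g'_2(r+c^{(1)})\;\cF(r)\;\Delta(g'(r))^{-1}.
\]
When $\cF''$ replaces $\cF$ in (\ref{cocycle}), the inner coproducts of $g'$
cancel. Both sides are then multiplied on the left by
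$g'_1(r)\,g'_2(r+c^{(1)})\,g'_3(r+c^{(1)}+c^{(2)})$ and, by coassociativity, on
the right by $(\Delta\otimes\id)\Delta(g'(r))^{-1}$. So $\cF''$ is a shifted
cocycle. By (\ref{qt}), the twisted $R$-matrix is
\[
  g'_1(r+c^{(2)})\,g'_2(r)\;\cR(r)\;g'_1(r)^{-1}g'_2(r+c^{(1)})^{-1},
\]
which evaluates to $R_F$.

As $\epsilon(g)=\epsilon(g')=1$, Section \ref{s:qh} applies to $\cF'$ and
$\cF''$. The three deformed double Yangians are therefore quasi-Hopf twists of
$\dy{}{}$, related by ordinary or shifted coboundaries, and their universal
$R$-matrices all obey (\ref{sYBE}).

\end{document}
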